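\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bI}{\mathbf I}\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}\newcommand{\bT}{\mathbf T}\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}\newcommand{\be}{\mathbf e}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bom}{\boldsymbol\omega}\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\one}{\mathbf 1}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}\newcommand{\toP}{\xrightarrow{\ \PP\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

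\begin{document}
\title{Large-dimensional behavior of regularized M-estimators of covariance matrices over the full regularization range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regularized Maronna M-estimators are studied when the ratio of the dimension to the sample size tends to a constant $c$. Auguin, Morales-Jimenez, McKay and Couillet showed that they are asymptotically equivalent to regularized sample covariance matrices under four restrictions: the regularization parameter stays away from zero, the population covariance is bounded, the weight function satisfies $\phi_\infty<1/c$, and the data have independent entries with more than eight moments. We remove the first three. We replace the fourth by uniform integrability of the squared marginals and a tail condition on quadratic forms, and we show that this tail condition is necessary. We then prove a relative form of the equivalence, which stays informative when the estimator degenerates. For well-conditioned covariances it holds over the whole regularization range unless $c=\phi_\infty=1$, and it can fail at that point. Finally, for non-monotone weight functions, a sharp criterion separates the case where every solution of the estimating equation is close to a regularized sample covariance matrix from the case where exponentially many may not be.
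\end{abstract}

\section{Introduction}
Many procedures in array processing, finance and statistics need the covariance matrix of $N$ variables to be estimated from $n$ samples. The sample covariance matrix (SCM) reacts strongly to atypical samples, and it is singular if $N>n$. M-estimators \cite{maronna,tyler} address the first weakness by reweighting the samples. Linear shrinkage \cite{lw}, which yields the regularized SCM (RSCM), addresses the second. Regularized M-estimators \cite{ot} combine both remedies. Since they are only defined through a fixed-point equation, one would like to replace them by an explicit matrix.

Random matrix theory provides such replacements when $N/n\to c\in(0,\infty)$. Non-regularized estimators are treated in \cite{cps1,cps2,zcs}, and regularized versions of Tyler's estimator in \cite{cm}. Auguin, Morales-Jimenez, McKay and Couillet \cite{auguin} proved that regularized Maronna estimators are close to an RSCM in spectral norm, uniformly for a regularization parameter $\rho$ in a compact subset of $(0,1]$. Two later works allow dependent entries at a fixed positive regularization. Romanov, Kur and Nadler \cite{rkn} give non-asymptotic bounds on the weights for sub-Gaussian, log-concave or convexly concentrated data. Louart and Couillet \cite{lc} describe the resolvent for concentrated vectors, and allow some non-monotone weight functions.

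These results do not cover the regime in which $\rho$ is small compared with the covariance. That regime is delicate: the fixed-point map need no longer be a uniform contraction, and the estimator may collapse to zero, in which case a bound in spectral norm says nothing about its shape or its inverse.

In this article, we first prove the theorem of \cite{auguin} on the whole range $\rho\in(0,1]$, for every $c$, every $\phi_\infty$ and every population covariance, under a tail condition that cannot be weakened (Theorem~\ref{th:main}, Proposition~\ref{pr:nec}). Second, we show that the weights agree in \emph{ratio}, and we locate the exception to this statement (Theorems~\ref{th:rel} and~\ref{th:full}, Proposition~\ref{pr:crit}). Third, for $\rho$ away from zero, we drop all monotonicity requirements on the weight function (Theorem~\ref{th:nonmon}). The main tool is an estimate of leave-one-out quadratic forms that holds for all weight vectors at once, so that it applies to weights depending on the data (Lemma~\ref{le:unif}).

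\emph{Notation:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_1$ the $\ell^1$ norm, $\dagger$ the conjugate transpose and $\preceq$ the order on Hermitian matrices. The vector $\one$ has unit entries, $\one_J$ is the indicator of a set $J$, and $\bw\one_J$ is an entrywise product. We write $c_N=N/n$, and $\toP$ for convergence in probability. The data may be real or complex.

\section{Review of the large-dimensional behavior of regularized M-estimators}
\subsection{General form of regularized M-estimators}
Let $\by_1,\dots,\by_n\in\mathbb C^N$ and $\bS=\frac1n\sum_i\by_i\by_i^\dagger$. For $\rho\in(0,1]$ and a continuous $u:[0,\infty)\to[0,\infty)$, consider the equation in $\bZ\succ0$
\begin{equation}\label{eq:fp}
\bZ=\frac1n\sum_{i=1}^n w_i\by_i\by_i^\dagger+\rho\bI,\qquad w_i=(1-\rho)u(q_i),\qquad q_i=\frac1N\by_i^\dagger\bZ^{-1}\by_i .
\end{equation}
A solution exists, by Brouwer's theorem applied to $(q_i)\in\prod_i[0,\|\by_i\|^2/(N\rho)]$. Put $\phi(x)=xu(x)$. Maronna's class $\U$ consists of the positive, continuous, non-increasing $u$ for which $\phi$ is non-decreasing. We allow any limit $\phi_\infty=\lim_{x\to\infty}\phi(x)\in(0,\infty]$. For $u\in\U$ the solution is unique\footnote{See \cite{ot}. Briefly, if $\bZ,\bZ'$ are solutions and the least $t$ with $\bZ\preceq t\bZ'$ exceeds $1$, then $u(q_i)\le u(q_i'/t)\le tu(q_i')$. Thus $\bZ\preceq t\bZ'-(t-1)\rho\bI$, which contradicts minimality.} and is denoted by $\hat\bC_N(\rho)$.

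\subsection{Known asymptotic equivalent form}
Let $\by_i=\bC_N^{1/2}\bx_i$, where $\bC_N\succeq0$ is deterministic and nonzero, and the $\bx_i$ are independent with $\E\bx_i\bx_i^\dagger=\bI$.

\medskip\noindent\textbf{Definition.} Set $g(x)=x/(1-(1-\rho)c_N\phi(x))$, on the set where the denominator is positive. For $u\in\U$, this is an increasing bijection from an interval onto $[0,\infty)$. Let $v=u\circ g^{-1}$, let $\gamma$ be the positive solution of
\begin{equation}\label{eq:gamma}
\gamma=\frac1N\tr\bC_N\Big(\frac{(1-\rho)v(\gamma)}{1+c_N(1-\rho)v(\gamma)\gamma}\bC_N+\rho\bI\Big)^{-1},
\end{equation}
and put $\hat\bS_N(\rho)=(1-\rho)v(\gamma)\bS+\rho\bI$.

\medskip
Equation \eqref{eq:gamma} reads $1=\frac1N\tr\bC_N((1-\rho)\phi(g^{-1}(\gamma))\bC_N+\rho\gamma\bI)^{-1}$. The right side decreases strictly from $\infty$ to $0$, so $\gamma$ exists and is unique. These are the objects of \cite{auguin}, except that we restrict the domain of $g$ and use $c_N$ in place of $c$. The latter choice affects neither Theorem~\ref{th:old} nor Theorem~\ref{th:main} (see Appendix~\ref{ap:III}).

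\begin{theorem}[{\cite[Theorem 2]{auguin}}]\label{th:old}
Let the $\bx_i$ have independent centered entries with bounded moments of order $8+\sigma$, for some $\sigma>0$. Let $c_N\to c\in(0,\infty)$, let $\|\bC_N\|$ be bounded, and let the spectral distribution of $\bC_N$ have a limit that is not concentrated at zero. If $u\in\U$, $\phi$ is increasing and $\phi_\infty<1/c$, then $\sup_{\rho\in\mathcal I}\|\hat\bC_N(\rho)-\hat\bS_N(\rho)\|\to0$ almost surely, for each compact $\mathcal I\subset(0,1]$.
\end{theorem}

It is noted in \cite{auguin} that $(1-\rho)\phi_\infty<1/c$ suffices. A remark there also states that $\mathcal I$ may be $[0,1]$ when $c<1$ and $\bC_N$ is well conditioned. We claim no novelty for dropping the bound on $\phi_\infty$ at a fixed $\rho$ with light-tailed data, for which we refer to \cite{rkn}.

\section{Large-dimensional analysis over the full regularization range}\label{se:III}
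The results of this section are proved in Appendix~\ref{ap:III}, with tools from Appendix~\ref{ap:pre}.

\subsection{Data model}
The $\bx_i$ need not be identically distributed, and their entries may be dependent. For $\eta>0$, define
\[
\pi_n(\eta)=\max_{i\le n}\ \sup_{\|\bA\|\le1}\PP\big(|\bx_i^\dagger\bA\bx_i-\tr\bA|>\eta n\big),
\]
where $\bA$ is deterministic.

\begin{assumption}\label{as}\hfill
\begin{enumerate}[a.]
\item $c_N\to c\in(0,\infty)$.
\item The variables $|\be^\dagger\bx_i|^2$, over all $n$, $i$ and unit vectors $\be$, are uniformly integrable.
\item $n\pi_n(\eta)\to0$ for every $\eta>0$.
\end{enumerate}
\end{assumption}

The weaker condition $\pi_n(\eta)\to0$ is the usual hypothesis for the Mar\v cenko--Pastur law with dependent entries \cite{bz,yaskov}. Conditions related to ours appear in \cite{ct}. \emph{Every convergence written $\toP$ in our conclusions holds almost surely if}
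\begin{equation}\label{eq:sum}
\textstyle\sum_n n\pi_n(\eta)<\infty\quad\text{for every }\eta>0.
\end{equation}

\begin{proposition}\label{pr:iid}
Let Assumption~\ref{as}.a hold, and let the entries $x_{ik}$ of the $\bx_i$ be independent and centered. If $\sup_{n,i,k}t^4\PP(|x_{ik}|>t)\to0$ as $t\to\infty$, then Assumption~\ref{as} holds. For i.i.d.\ entries with a fixed law, this tail condition is equivalent to Assumption~\ref{as}.c. If the moments of order $6+\sigma$ are bounded for some $\sigma>0$, then \eqref{eq:sum} holds.
\end{proposition}

Isotropic log-concave vectors, and vectors with the convex concentration property, also satisfy Assumptions~\ref{as}.b--c and \eqref{eq:sum}. Their marginals have exponential tails, and for $0\preceq\bA\preceq\bI$ the convex Lipschitz function $\|\bA^{1/2}\bx_i\|$ concentrates exponentially at scale $O(\sqrt{\log N})$ (see \cite{klartag} for the log-concave case). Hence the three families of \cite{rkn} are covered. No density is required.

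\subsection{Asymptotic equivalent form}
\begin{theorem}\label{th:main}
Let Assumption~\ref{as} hold, with $\bC_N$ arbitrary. Let $u\in\U$ with $\phi$ strictly increasing. Then the weights of $\hat\bC_N(\rho)$ satisfy
\[
\varepsilon_n\triangleq\sup_{\rho\in(0,1]}\ \max_{i\le n}\big|w_i-(1-\rho)v(\gamma)\big|\toP0 .
\]
Consequently $-\varepsilon_n\bS\preceq\hat\bC_N(\rho)-\hat\bS_N(\rho)\preceq\varepsilon_n\bS$ for all $\rho$, and
\[
\sup_{\rho\in(0,1]}\big\|\hat\bC_N(\rho)-\hat\bS_N(\rho)\big\|\le\varepsilon_n\|\bS\| .
\]
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{th:old}, condition \eqref{eq:sum} holds and $\|\bS\|$ is almost surely bounded \cite{auguin}. Theorem~\ref{th:main} thus contains Theorem~\ref{th:old}. For bounded $\bC_N$ and i.i.d.\ entries as in Proposition~\ref{pr:iid}, $\|\bS\|$ is bounded in probability \cite{silv}. Theorem~\ref{th:main} also accounts for the whole of Fig.~1 in \cite{auguin}, where $c_N\phi_\infty=1.1$.
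\end{remark}

The tail condition cannot be weakened, even for one value of $\rho$.

\begin{proposition}\label{pr:nec}
Let the $\bx_i$ be i.i.d.\ for each $n$, and let Assumption~\ref{as}.a hold. Fix $\rho\in(0,1)$ and a strictly decreasing $u\in\U$. If $\max_i|w_i-(1-\rho)v(\gamma)|$ tends to zero in probability for every sequence with $\|\bC_N\|\le1$, then Assumption~\ref{as}.c holds.
\end{proposition}

Theorem~\ref{th:main} rests on the ridge leverage scores
\[
h_i(t)=\frac tn\by_i^\dagger(t\bS+\bI)^{-1}\by_i,\qquad \bar h(t)=\frac1n\sum_ih_i(t),\qquad t>0,
\]
which do not involve $u$. Their deterministic counterpart is $\ell(t\bC_N)$, where for $\bT\succeq0$ the number $\ell=\ell(\bT)\in[0,1)$ is the unique solution of
\begin{equation}\label{eq:ell}
\ell=G(1-\ell),\qquad G(\theta)=\frac1n\tr\theta\bT(\bI+\theta\bT)^{-1}.
\end{equation}

\begin{proposition}\label{pr:det}
Take any data, $u\in\U$ and $\rho\in(0,1)$. Let $h$ be a non-decreasing function with $|h_i(t)-h(t)|\le\Delta$ for all $i,t$. If $q_*$ satisfies $c_N(1-\rho)\phi(q_*)=h((1-\rho)u(q_*)/\rho)$, then
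\[
c_N(1-\rho)\max_i|\phi(q_i)-\phi(q_*)|\le\Delta .
\]
\end{proposition}

\begin{proposition}\label{pr:flat}
Under Assumption~\ref{as}, with $\bC_N$ arbitrary, $\Delta_n\triangleq\sup_{t>0}\max_i|h_i(t)-\ell(t\bC_N)|\toP0$.
\end{proposition}

\subsection{Relative equivalence}
As $\rho\to0$, the weights may vanish together with $\rho$, and Theorem~\ref{th:main} then compares two matrices that both tend to zero. To control inverses and trace-normalized estimators, a relative bound is needed. For $u\in\U$ and $\rho\in(0,1)$, let $\hat q$ be the unique solution of
\begin{equation}\label{eq:qhat}
\hat q=\frac1N\tr\bS\big((1-\rho)u(\hat q)\bS+\rho\bI\big)^{-1}.
\end{equation}
(If $\bS\neq0$, divide by $\hat q$ and argue as for \eqref{eq:gamma}.) Put
\[
\hat w=(1-\rho)u(\hat q),\qquad \hat\bR_N=\hat w\bS+\rho\bI,\qquad \hat\ell=\bar h(\hat w/\rho)=c_N(1-\rho)\phi(\hat q).
\]
These quantities are computed from the spectrum of $\bS$, and $n\hat\ell$ is the effective dimension of $\hat\bR_N$. The relative error $r_N(u,\rho)=\max_i|w_i/\hat w-1|$ satisfies
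\[
(1-r_N)\hat\bR_N\preceq\hat\bC_N(\rho)\preceq(1+r_N)\hat\bR_N .
\]

\begin{theorem}\label{th:rel}
Let Assumption~\ref{as} hold, with $\bC_N$ arbitrary, and let $\tau\in(0,1/2)$. Then $r_N(u,\rho)\toP0$ uniformly over all $(u,\rho)\in\U\times(0,1)$ for which $\tau\le\hat\ell\le1-\tau$.
\end{theorem}

Here $u$ and $\rho$ may be chosen from the data, and $\phi$ may have flat parts, as for Huber's original function. For a fixed $u$, the restriction on $\hat\ell$ can almost always be lifted.

\begin{theorem}\label{th:full}
Let Assumption~\ref{as} hold, let $\|\bC_N\|$ be bounded, and let $u\in\U$ with $\phi$ strictly increasing. Then
\begin{equation}\label{eq:full}
\sup_{\rho\in(0,1)}r_N(u,\rho)\toP0
\end{equation}
in each of the following cases:
\begin{enumerate}[a.]
\item $c\phi_\infty\ne1$;
\item $c<1$;
\item for some $\tau>0$ and all large $n$, at least $(1+\tau)n$ eigenvalues of $\bC_N$ are at least $\tau$.
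\end{enumerate}
In particular, if the smallest eigenvalue of $\bC_N$ stays away from zero, \eqref{eq:full} holds unless $c=\phi_\infty=1$.
\end{theorem}

\begin{proposition}\label{pr:crit}
Let $u\in\U$ with $\phi$ strictly increasing and $\phi_\infty=1$. Let $N=n-1$, $\bC_N=\bI$, and let the $\bx_i$ be standard Gaussian. Then $\sup_\rho r_N(u,\rho)>1/3$ with probability tending to one.
\end{proposition}

\begin{remark}\label{re:gauss}
For standard Gaussian $\bx_i$, Proposition~\ref{pr:det} gives a bound with no unspecified constant. For any $N$, $n$ and $\bC_N$, with probability at least $1-\alpha$,
\[
c_N(1-\rho)\max_i|\phi(q_i)-\phi(\hat q)|\le\sqrt{\log(2n^2/\alpha)/n}\qquad\text{for all }u\in\U,\ \rho\in(0,1).
\]
\end{remark}

\section{Large-dimensional analysis: Non-monotone weight functions}\label{se:IV}
We now only ask that $u$ be continuous and nonnegative. This includes weight functions that reject distant samples, for which \eqref{eq:fp} may have several solutions. Set
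\[
\psi(x)=\frac1x-c(1-\rho)u(x),\qquad x>0,
\]
and call $x$ \emph{admissible} if $(1-\rho)\phi(x)<\min\{1,1/c\}$. The relevant condition is
\begin{equation}\label{eq:M}
\psi(x')>\psi(x)\quad\text{whenever }0<x'<x\text{ and }x\text{ is admissible.}
\end{equation}
Since $\psi(x)=(1-c(1-\rho)\phi(x))/x$, it holds whenever $\phi$ is non-decreasing. The proofs for this section are in Appendix~\ref{ap:IV}.

\begin{theorem}\label{th:nonmon}
Let Assumption~\ref{as} hold.
\begin{enumerate}[a.]
\item Let $\|\bC_N\|$ be bounded, and let \eqref{eq:M} hold for each $\rho$ in a compact set $\mathcal I\subset(0,1]$. Write $\bar q=\frac1n\sum_iq_i$. Then, uniformly over $\rho\in\mathcal I$ and over all solutions $\bZ$ of \eqref{eq:fp}, we have $\max_i|q_i-\bar q|\toP0$ and
\[
\big\|\bZ-(1-\rho)u(\bar q)\bS-\rho\bI\big\|\le\varepsilon_n'\|\bS\|,\qquad\varepsilon_n'\toP0 .
\]
\item Let $u$ be continuously differentiable. Suppose that, for some $\rho$, we have $\psi(x')<\psi(x)$ with $0<x'<x$ and $x$ admissible. Then there are $\kappa>0$ and matrices $\bC_N$, each a fixed multiple of a projector, with the following property. With probability tending to one, \eqref{eq:fp} has at least $e^{\kappa n}$ solutions $\bZ$ such that $\inf_{w\ge0}\|\bZ-w\bS-\rho\bI\|\ge\kappa$.
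\end{enumerate}
\end{theorem}

\begin{remark}
If \eqref{eq:M} fails but is never strictly reversed, then $\psi$ is constant on an interval. Apart from that borderline case, the criterion is thus exact for smooth $u$. For example, take $u(x)=be^{-x}$ and $c\ge1/2$. If $c(1-\rho)b\le e^2/4$, then $\psi$ is strictly decreasing and part a applies. Otherwise $\psi$ has a strict local maximum at some $x>2$, where $(1-\rho)\phi(x)=1/(cx)$. This point is admissible, so part b applies.
\end{remark}

\section{Discussion and concluding remarks}
On clean data, a regularized Maronna estimator reduces to linear shrinkage along its entire regularization path, whatever the population covariance. For well-conditioned covariances this remains true in the relative sense, except possibly when $c=\phi_\infty=1$. Monotonicity of $u$ and $\phi$ can be replaced by \eqref{eq:M} when $\rho$ stays away from zero.

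Some questions are left open. We have not shown that Assumption~\ref{as}.b is necessary, and we give a rate only for Gaussian data. When $c\phi_\infty=1$ and neither case b nor case c of Theorem~\ref{th:full} applies, we do not determine exactly which sequences $\bC_N$ satisfy \eqref{eq:full}. The contamination models of \cite{auguin} are not treated here.

\appendices
\section{Preliminary results}\label{ap:pre}
An event holds \emph{with high probability} (w.h.p.) if its complement has probability $O(n\pi_n(\eta)+e^{-\eta n})$ for some $\eta>0$. We prove each convergence by showing that, for every $\epsilon>0$, the quantity is at most $\epsilon$ w.h.p. The almost sure version under \eqref{eq:sum} then follows from the Borel--Cantelli lemma. Note that $\max_i\|\bx_i\|^2\le2N$ w.h.p. We abbreviate $a=1-\rho$ and $\bC=\bC_N$.

For $\bA\succeq0$ we have $\E|\bx_i^\dagger\bA\bx_i-\tr\bA|=2\E(\tr\bA-\bx_i^\dagger\bA\bx_i)_+$. Any matrix is a combination of four positive semidefinite ones, so Assumption~\ref{as}.c gives
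\begin{equation}\label{eq:L1}
\max_i\sup_{\|\bA\|\le1}\E|\bx_i^\dagger\bA\bx_i-\tr\bA|=o(n).
\end{equation}

For $\bT\succ0$ and $\bw\in[0,\infty)^n$, define
\[
\bQ(\bT,\bw)=\Big(\bT^{-1}+\frac1n\sum_jw_j\bx_j\bx_j^\dagger\Big)^{-1},\qquad d_i(\bT,\bw)=\frac1n\bx_i^\dagger\bQ_i\bx_i,
\]
where $\bQ_i$ is $\bQ$ with $w_i$ set to $0$. These definitions, and the identities below, extend by continuity to $\bT\succeq0$. We have $0\preceq\bQ\preceq\bT$. Both $\bQ$ and $d_i$ are non-decreasing in $\bT$ and non-increasing in $\bw$, and $d_i$ is convex in $\bw$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
\bQ_i-\bQ=\frac{w_i}n\frac{\bQ_i\bx_i\bx_i^\dagger\bQ_i}{1+w_id_i},\qquad \bQ\bx_i=\frac{\bQ_i\bx_i}{1+w_id_i}.
\end{equation}
For a solution of \eqref{eq:fp}, $\by_i^\dagger\bZ^{-1}\by_i=\bx_i^\dagger\bQ(\bC/\rho,\bw)\bx_i$. Hence, with $d_i=d_i(\bC/\rho,\bw)$,
\begin{equation}\label{eq:link}
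c_Nq_i=\frac{d_i}{1+w_id_i},\qquad d_i=c_Ng(q_i),\qquad \ell_i\triangleq c_Na\phi(q_i)=\frac{w_id_i}{1+w_id_i},\qquad \sum_i\ell_i=N-\rho\tr\bZ^{-1}.
\end{equation}

The deterministic equivalent of $d_i$ is the fixed point $\delta=\delta(\bT,\bw)$ of
\[
F(z)=\frac1n\tr\bT(\bI+\theta(z)\bT)^{-1},\qquad\theta(z)=\frac1n\sum_j\frac{w_j}{1+w_jz},\qquad z\ge0.
\]
For $\bw\neq0$, $1/\theta$ is a harmonic mean of affine functions, up to a constant factor, and is therefore concave. Thus $F$ is bounded, non-decreasing and concave, and positive unless $\bT=0$. So $\delta$ is unique, $F(z)-z$ has the sign of $\delta-z$, and $\delta$ has the same monotonicity as $d_i$. Also $\ell(\bT)=\delta/(1+\delta)$ for $\bw=\one$.

Call $(\bT,\bw)$ \emph{$K$-bounded} if $\|\bT\|\le K$ and $\bw\in[0,K]^n$, where $K\ge1$. Below, $L$ denotes constants depending only on $K$ and $c$, unless stated otherwise. For such a pair, $F(0)\ge\tr\bT/(n(1+K^2))\ge\delta/(1+K^2)$. Monotonicity and concavity then give
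\begin{equation}\label{eq:stab}
|F(z)-z|\le|z-\delta|\le(1+K^2)|F(z)-z|.
\end{equation}
Consequently, for $K$-bounded pairs with $\bT\preceq\bT'$,
\begin{equation}\label{eq:lip}
|\delta(\bT,\bw)-\delta(\bT',\bw')|\le\frac Ln\big(\tr(\bT'-\bT)+\|\bw-\bw'\|_1\big).
\end{equation}

\begin{lemma}\label{le:trace}
Fix $K,M,\epsilon$. For large $n$ and all deterministic $K$-bounded pairs, $|\frac1n\E\tr\bQ-\delta|\le\epsilon$ and $\PP(|\frac1n\tr\bQ-\delta|>\epsilon)\le e^{-Mn}$.
\end{lemma}
\begin{proof}
Let $\E_j$ be the expectation given $\bx_1,\dots,\bx_j$. By \eqref{eq:SM} and $\bQ_j^2\preceq K\bQ_j$,
\[
\tr(\bQ_j-\bQ)=\frac{w_j\bx_j^\dagger\bQ_j^2\bx_j/n}{1+w_jd_j}\in[0,K].
\]
Replacing the two quadratic forms by traces gives a quantity that does not depend on $\bx_j$. By \eqref{eq:L1}, the error has expectation $o(1)$ over $\bx_j$, uniformly in the other vectors. The martingale differences $D_j=(\E_j-\E_{j-1})\tr\bQ$ therefore satisfy $|D_j|\le K$ and $\E_{j-1}|D_j|=o(1)$. For any fixed $s>0$, we get $\E_{j-1}e^{\pm sD_j}\le e$ for large $n$. Hence
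\[
\PP(|\tr\bQ-\E\tr\bQ|>\epsilon n)\le2e^{n-s\epsilon n}.
\]
It remains to show that $z=\frac1n\E\tr\bQ$ is close to $\delta$, which is a standard computation (cf.\ \cite{bz}). Put $\bar\bQ=\bT(\bI+\theta(z)\bT)^{-1}$. The resolvent identity and \eqref{eq:SM} give
\[
z-F(z)=\frac1n\sum_jw_j\,\E\Big[\frac{\tr(\bar\bQ\bQ)/n}{1+w_jz}-\frac{\bx_j^\dagger\bar\bQ\bQ_j\bx_j/n}{1+w_jd_j}\Big].
\]
Each expectation is uniformly $o(1)$, by \eqref{eq:L1}, the bound on $\tr(\bQ_j-\bQ)$ and the concentration just proved. We conclude by \eqref{eq:stab}.
\end{proof}

\begin{lemma}\label{le:unif}
Fix $K\geq1$ and $\epsilon>0$. There is $\eta>0$ with the following property. Let $\mathcal T$ be a deterministic, totally ordered family of matrices $0\preceq\bT\preceq K\bI$, and let $J_0$ be a deterministic set of indices. Then w.h.p., for all $\bT\in\mathcal T$ and all $\bw\in[0,K]^n$ simultaneously, the bound
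\[
|d_i(\bT,\bw)-\delta(\bT,\bw)|\le\epsilon
\]
holds
\begin{enumerate}[a.]
\item for all but at most $\epsilon n$ indices $i$;
\item for all $i$, provided that $\|\bw-\bw^0\|_1\le\eta n$ for some $\bw^0\in[0,K]^n$ that is constant on $J_0$ and on its complement.
\end{enumerate}
The probability bound is uniform in $\mathcal T$ and $J_0$.
\end{lemma}
\begin{proof}
Cut the closure of $\mathcal T$ into a bounded number of pieces on which $\frac1n\tr\bT$ varies little. Each piece has a least and a greatest element. By monotonicity and \eqref{eq:lip}, it suffices to treat one $\bT$, which we omit from the notation.

\emph{Part a.} Round $\bw$ up and down to a grid of small fixed mesh. Monotonicity and \eqref{eq:lip} reduce the claim to $e^{O(n)}$ deterministic vectors. It is thus enough to show, for a fixed $\bw$ and every $M$, that part a fails with probability at most $e^{-Mn}$ for large $n$.

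Let $\beta<\epsilon/4$ be small and $m=\lceil\beta n\rceil$. If part a fails, there is a set $J$ of $m$ indices such that either $d_k>\delta+\epsilon$ for all $k\in J$, or $d_k<\delta-\epsilon$ for all $k\in J$. There are at most $2^n$ sets, so we may fix $J=\{1,\dots,m\}$. Put
\[
\bA=\bQ(\bw\one_{J^c}),\qquad\bz_k=n^{-1/2}\bA^{1/2}\bx_k,\qquad\bR_k=\Big(\bI+K\sum_{j\le k}\bz_j\bz_j^\dagger\Big)^{-1}.
\]
By Lemma~\ref{le:trace} and \eqref{eq:lip}, we may assume $|\frac1n\tr\bA-\delta|\le L\beta$. The matrix $\bI-\bR_{k-1}^2$ lies between $0$ and $\bI$ and has rank less than $m$. So $\frac1n\tr\bA\bR_{k-1}^2\ge\frac1n\tr\bA-Km/n$. Enlarging $L$, call $k\in J$ \emph{typical} if
\[
\|\bz_k\|^2\le\delta+L\beta\quad\text{and}\quad\bz_k^\dagger\bR_{k-1}^2\bz_k\ge\delta-L\beta .
\]
Given $\bA,\bx_1,\dots,\bx_{k-1}$, this fails with probability at most $2\pi_n(\beta)$. The probability that more than $\beta m$ indices are atypical is therefore at most $2^m(2\pi_n(\beta))^{\beta m}$, which is eventually below any $e^{-Mn}$. Suppose that at most $\beta m$ are atypical.

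A typical $k$ has $d_k\le\|\bz_k\|^2\le\delta+L\beta$, which excludes the first alternative for small $\beta$. For the second, raise the weights on $J$ to $K$. This lowers each $d_k$ and turns $\bQ$ into $\bA^{1/2}\bR_m\bA^{1/2}$. By \eqref{eq:SM} and a telescoping sum,
\[
\sum_{k\in J}\frac{Kd_k}{1+Kd_k}\ge\sum_{k\in J}K\bz_k^\dagger\bR_m\bz_k=\tr(\bI-\bR_m)=\sum_{k\in J}\frac{K\bz_k^\dagger\bR_{k-1}^2\bz_k}{1+K\bz_k^\dagger\bR_{k-1}\bz_k}\ge(1-\beta)m\frac{K(\delta-L\beta)}{1+K(\delta+L\beta)} .
\]
The second alternative would require $\epsilon<\delta\le Kc_N$, and would make the left side at most $mK(\delta-\epsilon)/(1+K(\delta-\epsilon))$. This is impossible for small $\beta$.

\emph{Part b, step 1.} Fix $\epsilon_1>0$. We claim that there is $\kappa>0$ such that, for every deterministic $\bw\in[0,K]^n$ and unit vector $\be$,
\begin{equation}\label{eq:onesided}
\PP\big(\be^\dagger(\bQ-\E\bQ)\be>\epsilon_1\big)\le e^{-\kappa n}.
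\end{equation}
Let $V_j=n\be^\dagger(\bQ_j-\bQ)\be$, so that $n\be^\dagger(\bQ-\E\bQ)\be=\sum_j(\E_{j-1}V_j-\E_jV_j)$. By \eqref{eq:SM}, $0\le V_j\le K|\be^\dagger\bQ_j\bx_j|^2$, where $\bQ_j\be$ is independent of $\bx_j$ and has norm at most $K$. Put $\chi(y)=e^{-y}-1+y\le\min\{y,y^2\}$ for $y\ge0$. Jensen's inequality gives, for $s>0$,
\[
\E_{j-1}e^{s(\E_{j-1}V_j-\E_jV_j)}\le e^{s\E_{j-1}V_j}\,\E_{j-1}e^{-sV_j}\le\exp\big(\E_{j-1}\chi(sV_j)\big).
\]
By Assumption~\ref{as}.b, $\E_{j-1}\chi(sV_j)\le s\epsilon_1/2$ for a small fixed $s$. This proves \eqref{eq:onesided} with $\kappa=s\epsilon_1/2$.

\emph{Step 2.} For every $\epsilon_2>0$ there is $\beta>0$ such that, for any deterministic $\bw\in[0,K]^n$, w.h.p.
\begin{equation}\label{eq:delete}
\delta(\bw)-\epsilon_2\le d_i(\bw)\le d_i(\bw\one_{J^c})\le\delta(\bw)+\epsilon_2\qquad\text{for all }i\text{ and all }|J|\le\beta n .
\end{equation}
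The lower bound follows from the definition of $\pi_n$, the inequality $\bQ_i\succeq\bQ$ and Lemma~\ref{le:trace}. For the upper bound, condition on $\bx_i$ and apply \eqref{eq:onesided} in the direction of $\bx_i$, with the weights on $J\cup\{i\}$ set to zero. For small $\beta$ there are at most $e^{\kappa n/2}$ pairs $(i,J)$. By \eqref{eq:SM}, deleting one sample raises $\E\bQ$ by at most $(K^3/n)\bI$. Hence w.h.p., for all these pairs,
\[
d_i(\bw\one_{J^c})\le\frac1n\bx_i^\dagger\big(\E\bQ(\bw)\big)\bx_i+2c_N\big(\epsilon_1+K^3(\beta+1/n)\big).
\]
The matrix $\E\bQ(\bw)$ is deterministic, so w.h.p.\ the first term is at most $\delta(\bw)+\epsilon_2/2$ for all $i$, by Lemma~\ref{le:trace}. Taking $\epsilon_1$ and then $\beta$ small gives \eqref{eq:delete}.

\emph{Step 3.} By a finite net for the two values of $\bw^0$, we may fix $\bw^0$. Let $\sigma\in(0,1)$, $\bw^-=(\bw^0-\sigma\one)_+$ and $\bw^+=\bw^0+\sigma\one$. Apply \eqref{eq:delete} to $\bw^\pm$, with $K+1$ for $K$ and $\epsilon_2=\sigma^2$. If $\|\bw-\bw^0\|_1\le\sigma\beta n$, then $J=\{j:|w_j-w_j^0|>\sigma\}$ has at most $\beta n$ elements, and
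\[
\bw^-\one_{J^c}\le\bw\le\bw^++K\one_J .
\]
The left inequality gives $d_i(\bw)\le\delta(\bw^-)+\sigma^2$. Next, $\bw^+$ is a convex combination of $\bw^++K\one_J$ and $\bw^+-\sigma\one_J$, and the latter is at least $\bw^+\one_{J^c}$. Convexity and monotonicity give
\[
d_i(\bw^+)\le\frac\sigma{K+\sigma}d_i(\bw)+\frac K{K+\sigma}d_i(\bw^+\one_{J^c}).
\]
With \eqref{eq:delete}, this yields $d_i(\bw)\ge\delta(\bw^+)-\sigma(2K+\sigma)$. By \eqref{eq:lip}, part b follows for small $\sigma$.
\end{proof}

The next lemma gives access to unbounded $\bT$. Its proof combines Lemma~\ref{le:trace} with the small-ball method of Koltchinskii and Mendelson \cite{km}. Put $\bT_K=\bT(\bI+\bT/K)^{-1}$, so that $\|\bT_K\|\le K$ and
\begin{equation}\label{eq:cap}
\bQ_i(\bT_K,\bw)=\bQ_i(\bT,\bw)\big(\bI+\bQ_i(\bT,\bw)/K\big)^{-1}.
\end{equation}

\begin{lemma}\label{le:small}
For each $\tau\in(0,1)$ there is $\kappa>0$ such that, w.h.p., $\|\bQ_i(t\bC,\one)\|\le1/\kappa$ for all $i$ and all $t>0$ with $\ell(t\bC)\le1-\tau$.
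\end{lemma}
\begin{proof}
It suffices to treat one $i$ and one $\bT\succ0$ with $\ell(\bT)\le1-\tau$, with an exponential probability bound that is uniform in $\bT$. Indeed, a singular $\bT$ lies below an invertible one with $\ell\le1-\tau/2$, and the bad events increase with $t$.

Split the indices other than $i$ into a set $J$ of size $m=\lceil\tau n/4\rceil$ and the rest $J'$. Let $\delta'=\delta(\bT,\one_{J'})\ge\delta(\bT,\one)$. Then $\theta'=|J'|/(n(1+\delta'))\le1-\ell(\bT)$, and
\[
\frac{|J'|}n\frac{\delta'}{1+\delta'}=G(\theta')\le G(1-\ell(\bT))\le1-\tau .
\]
Since $|J'|\ge(1-\tau/2)n$ for large $n$, we get $\delta'\le2/\tau$. Let $K$ be a large constant, and put
\[
\bB=\bT^{-1}+\frac1n\sum_{j\in J'}\bx_j\bx_j^\dagger,\qquad\bA=(\bB+\bI/K)^{-1}=\bQ(\bT_K,\one_{J'}).
\]
By Lemma~\ref{le:trace}, $\tr\bA\le3n/\tau$ outside an event of probability $e^{-n}$. Condition on such a $\bB$, and let $\mathcal V$ be the set of unit vectors with $\be^\dagger\bB\be\le1/K$. These satisfy $\be^\dagger\bA^{-1}\be\le2/K$. For independent random signs $s_j$,
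\[
\E\sup_{\be\in\mathcal V}\Big|\sum_{j\in J}s_j\be^\dagger\bx_j\Big|\le\sqrt{2m\tr\bA/K}\le\frac{5m}{\tau\sqrt K}.
\]
Let $f(z)=\min\{|\Re z|,1\}+\min\{|\Im z|,1\}$. By Assumption~\ref{as}.b, $\E f(\be^\dagger\bx_j)\ge b$ for a constant $b>0$. Symmetrization and the contraction principle \cite[Theorem 4.12]{lt} give
\[
\E\sup_{\be\in\mathcal V}\sum_{j\in J}\big(\E f(\be^\dagger\bx_j)-f(\be^\dagger\bx_j)\big)\le\frac{20m}{\tau\sqrt K}\le\frac{bm}4
\]
for $K$ large. By the bounded differences inequality, $\sum_{j\in J}f(\be^\dagger\bx_j)\ge bm/2$ for all $\be\in\mathcal V$, outside an event of probability $e^{-b^2m/32}$. As $f(z)\le\sqrt2|z|$, this implies $\sum_{j\in J}|\be^\dagger\bx_j|^2\ge b^2m/8$. Thus every unit vector, in $\mathcal V$ or not, satisfies $\be^\dagger\bQ_i(\bT,\one)^{-1}\be\ge\min\{1/K,b^2\tau/32\}$.
\end{proof}

\section{Proofs of the results in Section~\ref{se:III}}\label{ap:III}
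\subsubsection{Proposition~\ref{pr:iid}}
The entries have bounded third moments, and so do the $\be^\dagger\bx_i$ by Rosenthal's inequality. This gives Assumption~\ref{as}.b.

Truncating the entries at $\sqrt N$ alters $\bx_i$ with probability $o(1/N)$. The truncated entries have means $O(N^{-3/2})$ and variances $1-O(1/N)$. Standardizing them therefore changes $\bx_i^\dagger\bA\bx_i-\tr\bA$ by $O(1)$, once the variances are absorbed into $\bA$. For independent standardized entries with $l$-th absolute moments at most $\nu_l$, and $\|\bA\|\le1$, \cite[Lemma B.26]{bs} gives
\[
\E|\bx^\dagger\bA\bx-\tr\bA|^5=O\big((\nu_4N)^{5/2}+\nu_{10}N\big).
\]
Here $\nu_4=O(\log N)$ and $\nu_{10}=o(N^3)$, so $\pi_n(\eta)=o(1/n)$. With moments of order $6+\sigma$, $\sigma\le1$, the same steps give $\pi_n(\eta)=O(n^{-2-\sigma/2})$.

Conversely, for i.i.d.\ entries, Assumption~\ref{as}.c gives $\PP(\max_k|x_{1k}|^2>2N)\le\PP(\|\bx_1\|^2>2N)=o(1/N)$. Hence $N^2\PP(|x_{11}|^2>2N)\to0$, which is the tail condition.

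\subsubsection{Proposition~\ref{pr:det}}
We compare at the extreme indices, as in \cite{cps1,cm,auguin}. Let $i$ minimize $q_i$, and suppose that $q_i<q_*$. Then $w_i$ is the largest weight, so $\bZ\preceq w_i\bS+\rho\bI$, and $w_i\ge au(q_*)$. Hence
\[
c_Na\phi(q_i)=\frac{w_i}n\by_i^\dagger\bZ^{-1}\by_i\ge h_i(w_i/\rho)\ge h(au(q_*)/\rho)-\Delta=c_Na\phi(q_*)-\Delta .
\]
As $\phi$ is non-decreasing, this lower bound holds for every index. It is trivial if $q_i\ge q_*$. The upper bound follows in the same way from the largest $q_i$.

\subsubsection{Proposition~\ref{pr:flat}}
Let $\bT=t\bC$, $\theta=1-\ell(\bT)$ and $\theta_K=1-\ell(\bT_K)\ge\theta$. Equation \eqref{eq:ell} for $\bT_K$, written with the function $G$ of $\bT$, gives
\[
1-\theta_K=\frac{\theta_K}{\theta_K+1/K}G(\theta_K+1/K)\ge\frac{\theta_K}{\theta_K+1/K}(1-\theta).
\]
Thus $\theta_K(\theta_K-\theta)\le1/K$, and $0\le\ell(\bT)-\ell(\bT_K)\le K^{-1/2}$.

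We have $h_i(t)=d_i/(1+d_i)$ with $d_i=d_i(\bT,\one)$. Let $h_i^K$ be the same expression for $\bT_K$. The family $\{(t\bC)_K\}_{t>0}$ is totally ordered. By Lemma~\ref{le:unif}.b, w.h.p.\ $|h_i^K-\ell(\bT_K)|\le\epsilon$ for all $i,t$. It follows that
\[
h_i(t)\ge h_i^K\ge\ell(\bT)-\epsilon-K^{-1/2}.
\]
If $\ell(\bT)>1-\epsilon$, then $h_i(t)\le\ell(\bT)+\epsilon$ trivially. Otherwise, Lemma~\ref{le:small} with $\tau=\epsilon$ and \eqref{eq:cap} give $d_i\le(1+1/(K\kappa))d_i(\bT_K,\one)$. Therefore $h_i(t)\le\ell(\bT)+\epsilon+1/(K\kappa)$. Since $\kappa$ depends on $\epsilon$ but not on this $K$, the proof is complete.

\subsubsection{Theorem~\ref{th:main}}
The case $\rho=1$ is trivial. Let $q^\circ=g^{-1}(\gamma)$ and $w^\circ=au(q^\circ)$. Then $q^\circ=\gamma/(1+c_Nw^\circ\gamma)$, and \eqref{eq:gamma} becomes
\begin{equation}\label{eq:qo}
c_Na\phi(q^\circ)=\ell(w^\circ\bC/\rho).
\end{equation}
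Proposition~\ref{pr:det} with $h(t)=\ell(t\bC)$ gives $c_Na|\phi(q_i)-\phi(q^\circ)|\le\Delta_n$ for all $i$ and $\rho$. The function $u\circ\phi^{-1}$ is continuous, monotone and bounded on $[0,\phi_\infty)$, hence uniformly continuous. By Proposition~\ref{pr:flat}, $\max_i|w_i-w^\circ|\toP0$ uniformly on $a\ge\tau$, for each $\tau>0$. For $a<\tau$, both $w_i$ and $w^\circ$ lie in $[0,\tau u(0)]$. Letting $\tau\to0$ proves the theorem.

We finally justify the use of $c_N$. With $m=a\phi(q^\circ)\le1$, equation \eqref{eq:qo} reads $m=\frac1N\tr\bB(\bB+\rho\bI)^{-1}$, where $\bB=(1-c_Nm)au(q^\circ)\bC$. Compare this with the equation that has $c$ in place of $c_N$. The solution with the larger $m$ has the smaller $u(q^\circ)$, so it must have the larger factor $1-c_Nm$ or $1-cm$. The two values of $m$ are thus within a factor $\max\{c/c_N,c_N/c\}$. As above, the two weights then differ by $o(1)$, uniformly in $\rho$.

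\subsubsection{Proposition~\ref{pr:nec}}
It suffices to consider a sequence of nonzero matrices $0\preceq\bA\preceq\bI$. Put $m=\frac1N\tr\bA$ and $\xi_i=\frac1N\bx_i^\dagger\bA\bx_i$, and fix $\eta>0$. Take $\bC=s\bA$ with $s$ small. By \eqref{eq:gamma}, $q^\circ=sm/\rho+O(s^2)$. Since $u$ is strictly decreasing, $\max_i|q_i-q^\circ|\to0$ in probability. As $q_i\le s\xi_i/\rho$, we get $\PP(\min_i\xi_i<m-\eta)\to0$.

For the upper tail, Markov's inequality gives $\PP(\xi_j\le m+\eta)\ge\eta/(1+\eta)$. Condition on $i$ being the first index with $\xi_i>m+\eta$, and on $\bx_i$. The other vectors then have second-moment matrices at most $(1+1/\eta)\bI$. With conditional probability at least $1/2$, therefore, $\frac1n\sum_{j\ne i}|\by_j^\dagger\by_i|^2\le2s(1+1/\eta)\|\by_i\|^2$. On that event, by the Cauchy--Schwarz inequality,
\[
q_i\ge\frac{\|\by_i\|^4}{N\by_i^\dagger\bZ\by_i}\ge\frac{s\xi_i}{\rho+u(0)\big(c_Ns\xi_i+2s(1+1/\eta)\big)}\ge\frac{s(m+\eta)}\rho-O(s^2).
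\]
For small $s$ this exceeds $q^\circ+s\eta/(2\rho)$, so $\PP(\max_i\xi_i>m+\eta)\to0$. The $\xi_i$ are i.i.d., and hence $n\PP(|\xi_1-m|>\eta)\to0$.

\subsubsection{Theorem~\ref{th:rel}}
We start with three deterministic facts. First,
\begin{equation}\label{eq:between}
\min_iw_i\le\hat w\le\max_iw_i .
\end{equation}
This is clear if $\bS=0$. Otherwise, if all $w_i<\hat w$, then all $q_i>\hat q$ and all $\ell_i\ge\hat\ell$. But \eqref{eq:link} gives $\sum_i\ell_i<N-\rho\tr\hat\bR_N^{-1}=n\hat\ell$, a contradiction. The other inequality is symmetric.

Second, if $0<q_i\le q_j$, the monotonicity of $u$ and $\phi$ gives
\begin{equation}\label{eq:ratio}
1\le w_i/w_j\le q_j/q_i\le g(q_j)/g(q_i)=d_j/d_i .
\end{equation}
So it suffices to show that $\max_id_i/\min_id_i$ is close to $1$.

Third, we may assume that $\bom\triangleq\bw/\hat w\in[1/2,2]^n$. Indeed, $\tilde u=\min\{\max\{u,u(\hat q)/2\},2u(\hat q)\}$ belongs to $\U$ and has the same $\hat q$, $\hat w$ and $\hat\ell$. If $r_N(\tilde u,\rho)<1/2$, then $\tilde u$ and $u$ agree at the points $q_i$ obtained from $\tilde u$. By uniqueness the two estimators coincide.

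Put $t=\hat w/\rho$ and $\bT=t\bC$. From now on, $d_i$ denotes $d_i(\bT,\bom)=\hat w\,d_i(\bC/\rho,\bw)$; this rescaling leaves \eqref{eq:ratio} unchanged. Proposition~\ref{pr:det} with $h=\bar h$ gives $|\ell_i-\hat\ell|\le2\Delta_n$. So w.h.p.\ $\ell_i\in[\tau/2,1-\tau/2]$ and $\ell(\bT)\le1-\tau/2$. Since $\omega_id_i=\ell_i/(1-\ell_i)$, we obtain $\tau/4\le d_i\le4/\tau$. By Lemma~\ref{le:small}, $\bQ_i(\bT,\bom)\preceq2\bQ_i(\bT,\one)\preceq(2/\kappa)\bI$. Hence \eqref{eq:cap} gives, for every $K$,
\begin{equation}\label{eq:close}
0\le d_i-d_i(\bT_K,\bom)\le8/(K\kappa\tau).
\end{equation}

Given $\epsilon$, choose $K\ge2$ so that this bound is at most $\epsilon$. Let $\eta$ be given by Lemma~\ref{le:unif} for $(K,\epsilon)$. Now take a much smaller $\epsilon'$, and $K'$ with $8/(K'\kappa\tau)\le\epsilon'$. By Lemma~\ref{le:unif}.a for $(K',\epsilon')$ and \eqref{eq:close}, all but $\epsilon'n$ of the $d_i$ lie within $2\epsilon'$ of $\delta(\bT_{K'},\bom)$. By \eqref{eq:ratio}, the corresponding $\omega_i$ differ from each other by $O(\epsilon'/\tau)$. For small $\epsilon'$, the vector $\bom$ is therefore within $\ell^1$ distance $\eta n$ of a constant vector.

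Lemma~\ref{le:unif}.b and \eqref{eq:close} now show that all $d_i$ lie within $2\epsilon$ of $\delta(\bT_K,\bom)$. Thus $r_N=O(\epsilon/\tau)$. None of the events used depends on $u$ or $\rho$, which proves the uniformity.

\subsubsection{Theorem~\ref{th:full}}
Let $\|\bC\|\le K_0$, and assume $\max_i\|\bx_i\|^2\le2N$. For $\rho\ge1/2$ the $q_i$ are bounded, and $\max_{i,j}|q_i-q_j|\toP0$ by Theorem~\ref{th:nonmon}.a, whose proof below uses only Appendix~\ref{ap:pre}. Since $u$ is positive and continuous, \eqref{eq:between} gives the claim on this range.

Let $\rho<1/2$, and fix a large $M$. If $\hat q\le M$, then $\hat w\ge u(M)/2$, and Theorem~\ref{th:main} with \eqref{eq:between} gives the claim. If $\hat q>M$, then $\rho\le2K_0/M$ by \eqref{eq:qhat}, so
\[
c_N(1-2K_0/M)\phi(M)\le\hat\ell\le c_N\min\{1,\phi_\infty\},\qquad\hat\ell<1 .
\]
If $c\phi_\infty>1$, this is impossible for large $M$ and $n$. If $c\phi_\infty<1$ or $c<1$, then $\hat\ell$ stays away from $0$ and $1$, and Theorem~\ref{th:rel} applies. Cases a and b are proved.

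In case c, fix a large $s$ and let $t=\hat w/\rho$. By concavity, $\hat\ell\le y/(1+y)$ with $y=t\tr\bS/n$. So Theorem~\ref{th:rel} still applies when $t\le2s$. Let $t>2s$, and assume $\bom\in[1/2,2]^n$ as before. Write $\bS_i=\bS-\by_i\by_i^\dagger/n$, and let $\bPi_i$ and $\bPi$ project onto the kernels of $\bS_i$ and $\bS$. Then
\[
\frac1n\by_i^\dagger\bPi_i\by_i\le\frac1td_i(t\bC,\bom)\le\frac1n\by_i^\dagger(\bI+s\bS_i)^{-1}\by_i .
\]
Apply Assumption~\ref{as}.c conditionally on $\bS_i$, and then restore the $i$-th sample, which changes the normalized traces by at most $K_0/n$. W.h.p., for all $i$, the two outer terms are within $\epsilon$ of $\frac1n\tr\bC\bPi$ and $\frac1n\tr\bC(\bI+s\bS)^{-1}$, respectively. Since $\bS$ has rank at most $n$,
\[
\frac1n\tr\bC\bPi\ge\tau^2,\qquad0\le\frac1n\tr\bC\big((\bI+s\bS)^{-1}-\bPi\big)\le K_0\big(1-\bar h(s)\big).
\]
For $\theta=1-\ell(s\bC)$, equation \eqref{eq:ell} gives $1\ge(1+\tau)\theta s\tau/(1+\theta s\tau)$, that is, $\theta\le1/(s\tau^2)$. So $1-\bar h(s)\le1/(s\tau^2)+\Delta_n$. For large $s$ and small $\epsilon$, the ratio $\max_id_i/\min_id_i$ is therefore as close to $1$ as we wish. We conclude by \eqref{eq:between} and \eqref{eq:ratio}.

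\subsubsection{Proposition~\ref{pr:crit}}
Fix $n$ and data with $\bS\succ0$. Suppose that $r_N\le1/3$ for all $\rho$, so that $\max_iw_i\le2\min_iw_i$. Let $\zeta=\rho\tr\bZ^{-1}$. By \eqref{eq:link}, each $\ell_i<1-1/n$, and $\sum_i\ell_i=n-1-\zeta$.

Suppose that $\zeta>1/n$ along a sequence $\rho\to0$. Then some $i$ has $a\phi(q_i)\le1-1/(n(n-1))$, so $\min_iq_i$ stays bounded. All weights then stay away from zero, which forces $\zeta\to0$, a contradiction. So $\zeta\le1/n$ for small $\rho$. The numbers $1-\ell_i$ exceed $1/n$ and sum to at most $1+1/n$, so each is at most $2/n$.

Let $\bY=[\by_1,\dots,\by_n]$, let $\bz$ be a unit vector with $\bY\bz=0$, and put $\mathbf W=\mathrm{diag}(\bw)$. The matrix $\frac1n\mathbf W^{1/2}\bY^\dagger\bZ^{-1}\bY\mathbf W^{1/2}$ lies between $0$ and $\bI$, has diagonal entries $\ell_i$, and annihilates $\mathbf W^{-1/2}\bz$. Therefore
\[
\frac2n\ge1-\ell_i\ge\frac{|z_i|^2/w_i}{\sum_j|z_j|^2/w_j}\ge\frac{|z_i|^2}2\qquad\text{for all }i.
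\]
Up to a phase, $\bz$ is uniform on the unit sphere, so $\PP(\max_i|z_i|^2\le4/n)\to0$.

\subsubsection{Remark~\ref{re:gauss}}
By invariance, we may take the eigenvector matrix $\mathbf V$ of $\bY^\dagger\bY$ to be Haar distributed. Then $h_i(t)=\sum_kp_k(t)|V_{ik}|^2$, with $1\ge p_1(t)\ge\dots\ge p_n(t)\ge0$. Summation by parts gives
\[
\sup_t|h_i(t)-\bar h(t)|\le\max_m\Big|\sum_{k\le m}|V_{ik}|^2-\frac mn\Big|.
\]
For $m<n$, each sum has a Beta law whose parameters add up to $n/2$ or $n$. A $\mathrm{Beta}(b,b')$ variable is sub-Gaussian with variance proxy $1/(4(b+b'+1))$ \cite{ma}, so a deviation $s$ has probability at most $2e^{-ns^2}$. A union bound and Proposition~\ref{pr:det} with $h=\bar h$ finish the proof.

\section{Proofs of the results in Section~\ref{se:IV}}\label{ap:IV}
\subsubsection{Theorem~\ref{th:nonmon}.a}
Assume $\max_i\|\bx_i\|^2\le2N$. Since $\bZ\succeq\rho\bI$, the quantities $q_i$, $w_i$, $d_i$ and $\frac1N\tr\bZ$ are bounded, uniformly over $\rho\in\mathcal I$ and over all solutions. By \eqref{eq:link}, for some constant $\kappa>0$,
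\[
\frac1n\sum_ia\phi(q_i)=1-\frac\rho N\tr\bZ^{-1}\le1-\frac{\rho N}{\tr\bZ}\le1-2\kappa .
\]
So at least $\kappa n$ indices $j$ satisfy $a\phi(q_j)\le1-\kappa$. Call them \emph{good}. We claim that for every $\epsilon$ there is $\epsilon'$ such that, for large $n$,
\begin{equation}\label{eq:cont}
j\text{ good and }|d_i-d_j|\le\epsilon'\quad\Longrightarrow\quad|q_i-q_j|\le\epsilon .
\end{equation}
Otherwise, compactness and \eqref{eq:link} provide $\rho\in\mathcal I$, $d\ge0$ and $x\ne x'$ with $a\phi(x)<1$ and
\[
cx(1+au(x)d)=d=cx'(1+au(x')d).
\]
This forces $d,x,x'>0$ and $\psi(x)=\psi(x')=c/d$. Now $ca\phi(y)=1-y\psi(y)$. The larger of $x,x'$ thus has the smaller value of $\phi$, and is admissible. This contradicts \eqref{eq:M}.

Take $\eta$ from Lemma~\ref{le:unif} for the tolerance $\epsilon'/2$, with $\mathcal T=\{\bC/\rho:\rho\in\mathcal I\}$. Apply part a of that lemma with a much smaller tolerance. All but a small fraction of the $d_i$ are then close to $\delta$, and this includes some good index $j$. By \eqref{eq:cont}, used with a smaller $\epsilon$, and the continuity of $u$, we get $\|\bw-w_j\one\|_1\le\eta n$. Part b of the lemma gives $|d_i-d_j|\le\epsilon'$ for all $i$, and \eqref{eq:cont} gives $\max_i|q_i-q_j|\le\epsilon$. The matrix bound follows from the uniform continuity of $u$ on bounded sets.

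\subsubsection{Theorem~\ref{th:nonmon}.b}
\emph{Two branches.} We have $\psi(0+)=\infty$, $\psi(y)\le1/y$, and $\psi(x)>0$. By Sard's theorem, choose a regular value $r$ of $\psi$ with $\max\{\psi(x'),0\}<r<\psi(x)$. Take it so close to $\psi(x)$ that $(1-rx)/c<1$. The equation $\psi(p)=r$ has solutions $p_1<x'$ and $p_2>x$, and $a\phi(p_2)=(1-rp_2)/c<1$.

On a small compact interval around $1/r$ there are thus $C^1$ functions $p_1(t),p_2(t)$, with disjoint ranges, such that $\psi(p_k(t))=1/t$. The same holds with $c_N$ in place of $c$, for uniformly Lipschitz functions $p_{k,N}$ that converge uniformly to $p_k$. Shrinking the interval, choose $\beta\in(0,1)$ small and $\alpha\in(0,1)$ close to $1$ so that
\[
\Xi(t)=\frac1t\big(\alpha-a\beta\phi(p_1(t))-a(1-\beta)\phi(p_2(t))\big)
\]
is positive and not constant. This is possible because at most one $\alpha$ makes it constant. Choose interior points $t_-<t_+$ and $\sigma>0$ such that $\rho/\sigma$ lies strictly between $\Xi(t_-)$ and $\Xi(t_+)$. Let $\bC$ be $\sigma$ times a projector of rank $\lceil\alpha N\rceil$, and $\bT=\bC/\rho$.

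\emph{A solution for each partition.} Fix a set $J_0$ of size $\lceil\beta n\rceil$. Put $k(i)=1$ on $J_0$ and $k(i)=2$ elsewhere. For a small constant $b>0$, and for $t\in[t_-,t_+]$ and $\boldsymbol\xi\in[-b,b]^n$, define
\[
w_i(t,\boldsymbol\xi)=au\big(p_{k(i),N}(t+\xi_i)\big).
\]
At $\boldsymbol\xi=0$ we have $\theta(c_Nt)=\frac1{nt}\sum_ia\phi(p_{k(i),N}(t))$. It follows that $F(c_Nt)-c_Nt$ converges to a positive multiple of $\Xi(t)-\rho/\sigma$. By \eqref{eq:stab}, there is a sign $s=\pm1$ such that $s(\delta(\bT,\bw(t,0))/c_N-t)$ is positive at $t_-$ and negative at $t_+$, and is bounded away from zero at both points for large $n$.

With $d_i$ and $\delta$ evaluated at $(\bT,\bw(t,\boldsymbol\xi))$, consider the map
\[
\xi_i\mapsto(d_i-\delta)/c_N,\qquad t\mapsto t+s(\delta/c_N-t),
\]
followed by projection onto $[-b,b]$ and $[t_-,t_+]$. It has a fixed point by Brouwer's theorem. At that point, Lemma~\ref{le:unif}.a makes $\frac1n\|\boldsymbol\xi\|_1$, and hence $\frac1n\|\bw(t,\boldsymbol\xi)-\bw(t,0)\|_1$, arbitrarily small w.h.p. By Lemma~\ref{le:unif}.b, no $\xi_i$ is affected by the projection. By \eqref{eq:lip} and the choice of $s$, the point $t$ is not an endpoint. Therefore $\delta=c_Nt$ and $d_i=c_N(t+\xi_i)$.

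Put $\bZ=\frac1n\sum_iw_i\by_i\by_i^\dagger+\rho\bI$ and $q_i=\frac1N\by_i^\dagger\bZ^{-1}\by_i$. Then \eqref{eq:SM} gives
\[
\frac1{q_i}=\frac1{t+\xi_i}+c_Nw_i=\frac1{p_{k(i),N}(t+\xi_i)} .
\]
So $w_i=au(q_i)$, and $\bZ$ solves \eqref{eq:fp}. Its values $q_i$ are bounded and form two groups, indexed by $J_0$ and its complement, separated by a fixed gap.

\emph{Counting.} The construction fails with probability $o(1)$, uniformly in $J_0$. By Markov's inequality, with probability tending to one it succeeds for at least half of the $\binom n{\lceil\beta n\rceil}$ sets. Different sets give different solutions, because $\bZ$ determines the $q_i$.

\emph{Distance to the RSCM.} Suppose that $\bR=w\bS+\rho\bI$ satisfies $\|\bZ-\bR\|<\kappa\le\rho/2$. Then $(1-\kappa/\rho)\bZ\preceq\bR\preceq(1+\kappa/\rho)\bZ$, so $\frac1N\by_i^\dagger\bR^{-1}\by_i=q_i+O(\kappa)$. Taking traces shows that $w$ is bounded, since $\frac1N\tr\bS\toP\alpha\sigma$. By Lemma~\ref{le:unif}.b for constant weights, the forms $\frac1N\by_i^\dagger\bR^{-1}\by_i$ differ from each other by a quantity that tends to zero in probability, uniformly over bounded $w$. For small $\kappa$ this contradicts the gap between the two groups.

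\end{document}
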